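\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\check H}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\Tor}{Tor}

\title{A short proof of Levin's cell-like resolution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levin's theorem that a compactum $X$ with
$\dim_\Z X\le n$, $n\ge2$, is a cell-like image of a compactum $Z$ such that
$\dim Z\le n$ and $\dim_G Z\le\max\{\dim_G X,2\}$ for all abelian groups $G$.
The bonding maps that define $Z$ are produced by obstruction theory on nerves
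of covers of $X$. The proof needs no Edwards--Walsh complexes and treats all
coefficient groups in the same way.
\end{abstract}

\section{Introduction}

By a compactum we mean a compact metric space. For an abelian group $G$, the
inequality $\dim_G X\le k$ means that the \v Cech groups $\cH^j(X,A;G)$ vanish
for all $j>k$ and all closed $A\subset X$. A non-empty compactum is
\emph{cell-like} if it has no essential maps to CW-complexes, and a
\emph{cell-like map} is a surjection with cell-like point inverses.
Cohomological dimension and covering dimension are linked by the following
theorem of Edwards.

\begin{theorem}[\cite{Ed,Wa}]\label{edwards}
Every compactum with $\dim_\Z\le n$ is a cell-like image of a compactum with
$\dim\le n$.
\end{theorem}

One would like the resolving space to inherit the bounds that the given
compactum satisfies for other coefficient groups. Dranishnikov \cite{Dr2,Dr3}
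and Koyama and Yokoi \cite{KY} achieved this for special groups and special
ranges of dimensions. The general result is due to Levin, and our purpose is to
give a simpler proof of it.

\begin{theorem}[\cite{Le}]\label{main}
Suppose that $n\ge2$ and that $X$ is a compactum with $\dim_\Z X\le n$. Then
there is a cell-like map $r\colon Z\to X$ of a compactum $Z$ onto $X$ such that
$\dim Z\le n$, and such that $\dim_G X\le k$ implies $\dim_G Z\le k$ for all
abelian groups $G$ and all integers $k\ge2$.
\end{theorem}

Levin observes that the theorem is false for $k=1$. He also deduces from it, by
means of \cite{Dr1}, that every simply connected CW-complex which is an
absolute extensor for $X$ is one for $Z$. Toni\'c \cite{To} and Rubin and
Toni\'c \cite{RT} have proved Theorem~\ref{edwards} without Edwards--Walsh
complexes, but their results do not include the bounds on $\dim_G Z$ in
Theorem~\ref{main}.

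We keep Levin's plan: $Z$ is an inverse limit of skeleta of polyhedra
approximating $X$, and each bonding map solves one extension problem because it
factors through an auxiliary space whose fibers are points or copies of
$K(G,k)$. In \cite{Le} this space is built from iterated mapping cylinders. Its
homotopy groups are examined for each of the four types of Bockstein groups,
using the generalized Hurewicz theorem, localization of spaces and the
Bockstein inequalities. A second complex is then built by killing high homotopy
groups, $X$ is lifted to it, and the lift is transferred to a polyhedron and
pushed back into the first complex. We replace these steps by three shorter
ones.

\begin{itemize}
\item The condition required of the homotopy groups is restated as the
vanishing of homology with coefficients in the groups $\cH^j(X,A)$
(Proposition~\ref{hurewicz}). This removes the division into cases.
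\item The auxiliary space is the union of a graph and a product. One exact
sequence shows that it satisfies the condition (Proposition~\ref{graph}).
\item The bonding map is built directly on a nerve, one skeleton at a time
(Proposition~\ref{lift}). No second complex and no lift of $X$ are needed.
\end{itemize}

With nerves, the map $r$ and its fibers can be read off at once, so no
approximately commuting diagrams occur. Theorem~\ref{edwards} is not used, and
Bockstein's theorem serves only to make the list of extension problems
countable.

Several ingredients have earlier sources. Proposition~\ref{hurewicz} is a form
of Dranishnikov's Hurewicz theorem for cohomological dimension \cite{Dr1}. For
formulations by means of homology with coefficients, and for generalizations,
see Dydak \cite{Dy} and Cencelj, Dydak, Mitra and Vavpeti\v c \cite{CDMV}. We
include a short proof. Obtaining cell-like fibers by extending the bonding maps
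from $n$-skeleta to $(n+1)$-skeleta goes back to Edwards and Walsh \cite{Wa}.
Constructions over skeleta of nerves are customary in selection theory (see
\cite{Gu}), and cohomology with coefficients in sheaves of homotopy groups is
familiar from \cite{BG}.

\section{Preliminaries}

Coefficient groups are abelian, and omitted coefficients are integers. Homology
is singular. Simply connected spaces are non-empty and path connected. The
$m$-skeleton of a complex $L$ is denoted by $L^{[m]}$.

We use the following basic facts about a compactum $X$ (see \cite{Ku} or
\cite[\S1]{Dr3}). The inequality $\dim_G X\le k$ holds if and only if
$\cH^k(X;G)\to\cH^k(A;G)$ is onto for every closed $A\subset X$, and it passes
to closed subsets. \v Cech cohomology is continuous, is represented by the
complexes $K(G,k)$, and satisfies the universal coefficient formula
\begin{equation}\label{uct}
0\to\cH^j(X,A)\otimes G\to\cH^j(X,A;G)\to\Tor(\cH^{j+1}(X,A),G)\to0 .
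\end{equation}

A space $F$ is \emph{$B$-acyclic} if $\rH_*(F;B)=0$. Recall that a fibration
with simply connected base and $B$-acyclic fiber induces an isomorphism on
$H_*(\,\cdot\,;B)$, by the Serre spectral sequence. Our first proposition is
well known.

\begin{proposition}\label{acyclic}
If $G\otimes B=\Tor(G,B)=0$, then $K(G,k)$ is $B$-acyclic for every $k\ge1$.
\end{proposition}

\begin{proof}
By the path fibration it is enough to treat $k=1$. Suppose first that $B$ is a
prime field. If $B=\Q$, then $G$ is a torsion group, and if $B=\Z_p$, then $G$
is a $\Z[1/p]$-module. Direct limits and the K\"unneth formula reduce the claim
to finite cyclic groups of order invertible in $B$ and, when $B=\Z_p$, to the
group $\Z[1/p]$. For these groups it is clear.

In general, a chain complex of free abelian groups is acyclic if and only if it
is acyclic over every prime field. Hence a tensor product of two such complexes
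is acyclic if and only if over each prime field one of the factors is acyclic.
Let $R_G$ and $R_B$ be free resolutions of $G$ and $B$, and let $C$ be the
reduced chain complex of $K(G,1)$. The hypothesis says that $R_G\otimes R_B$ is
acyclic. We have just seen that $C$ is acyclic over every prime field over
which $R_G$ is. Therefore $C\otimes R_B$ is acyclic, and its homology is
$\rH_*(K(G,1);B)$.
\end{proof}

\begin{proposition}\label{hurewicz}
For a compactum $X$ and a simply connected space $F$ the following are
equivalent:
\begin{itemize}
\item[\rm(i)] $\dim_{\pi_i(F)}X\le i$ for all $i\ge2$;
\item[\rm(ii)] $\rH_i(F;\cH^j(X,A))=0$ for all $i<j$ and all closed
$A\subset X$.
\end{itemize}
\end{proposition}

\begin{proof}
For a group $B$ and an integer $j$ consider the conditions
\begin{itemize}
\item[(i$'$)] $\pi_i(F)\otimes B=0$ for $i<j$, and $\Tor(\pi_i(F),B)=0$ for
$i<j-1$;
\item[(ii$'$)] $\rH_i(F;B)=0$ for $i<j$.
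\end{itemize}
By \eqref{uct}, (i) says that (i$'$) holds for all $j$ and all
$B=\cH^j(X,A)$. So it suffices to prove that (i$'$) and (ii$'$) are equivalent
for fixed $j$ and $B$. We do so for $(c-1)$-connected $F$, $c\ge2$, by
descending induction on $c$.

Put $\pi=\pi_c(F)=H_c(F)$. Then $H_c(F;B)=\pi\otimes B$, and $H_{c+1}(F;B)$
maps onto $\Tor(\pi,B)$. If $c\ge j$, both conditions hold. If $c=j-1$, both
say that $\pi\otimes B=0$. If $c\le j-2$, each of them implies
$\pi\otimes B=\Tor(\pi,B)=0$, so we may assume these equalities. The fiber
$K(\pi,c-1)$ of the $c$-connected cover $F'\to F$ is then $B$-acyclic by
Proposition~\ref{acyclic}, and hence $H_*(F';B)\cong H_*(F;B)$. Thus neither
condition changes when $F$ is replaced by $F'$, and the induction hypothesis
applies to $F'$.
\end{proof}

From now on a non-empty compactum $X$ is fixed. We call a space
\emph{admissible} if it is simply connected and satisfies the equivalent
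conditions (i) and (ii).

\begin{proposition}\label{graph}
Let a finite simplicial complex $L$ be the union of subcomplexes $P$ and $M$,
and let $f\colon P\to K$ be a map to a CW-complex. If $L$ and $K$ are
admissible, then so is
\[
E=\{(t,f(t)):t\in P\}\cup(M\times K)\subset L\times K .
\]
\end{proposition}

\begin{proof}
Since $K$ is simply connected, we can enlarge it to a contractible CW-complex
$K'$ by attaching cells of dimension $\ge3$. Put $E'=E\cup(M\times K')$. This
space is obtained by gluing $P$ to $M\times K'$ along the map
$t\mapsto(t,f(t))$, $t\in P\cap M$. As $f$ is null-homotopic in $K'$, we have
$E'\simeq(P\times *)\cup(M\times K')\simeq L$. On the other hand, $E'$ is
obtained from $E$ by attaching the cells of $M\times(K'\setminus K)$, all of
dimension $\ge3$. Hence $E$ is simply connected.

Let $B=\cH^j(X,A)$. For $i\le j$ we have $H_i(K',K;B)=\rH_{i-1}(K;B)=0$. By the
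K\"unneth formula, $H_i(E',E;B)=H_i(M\times K',M\times K;B)=0$ for $i\le j$ as
well. The exact sequence of $(E',E)$ now gives
$\rH_i(E;B)\cong\rH_i(L;B)=0$ for $i<j$.
\end{proof}

A \emph{cover} is a finite indexed cover of $X$ by non-empty open sets. The
nerve of a cover $\cU$ is denoted by $N(\cU)$. For a (closed) simplex $\sigma$
of $N(\cU)$, let $U_\sigma$ be the intersection of the members of $\cU$ that
are vertices of $\sigma$. For a point $t\in N(\cU)$ put $U_t=U_\sigma$, where
$\sigma$ is the smallest simplex containing $t$. The same notation is used for
other covers.

We need two standard facts about sheaves on compacta
\cite[II.5.10 and II.4.10]{Go}. First, the \v Cech cohomology of a presheaf,
which we compute with alternating cochains, equals the cohomology of the sheaf
it generates. Second, for a sheaf $\cS$ on a compactum $Y$ and a closed
$A\subset Y$, the sequence
\begin{equation}\label{pair}
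H^j_c(Y\setminus A;\cS)\to H^j(Y;\cS)\to H^j(A;\cS)
\end{equation}
is exact; for constant coefficients, $H^j_c(Y\setminus A;G)=\cH^j(Y,A;G)$.

\begin{proposition}\label{lift}
Let $\cU$ be a cover and let $\omega\colon E\to N(\cU)$ be a map such that
$\omega^{-1}(\sigma)$ is admissible for every simplex $\sigma$. Then for all
$m\ge2$ and $\varepsilon>0$ there are a cover $\cV$ of mesh $<\varepsilon$ and
a map $h\colon N(\cV)^{[m]}\to E$ such that
$\overline{V_t}\subset U_{\omega h(t)}$ for all $t\in N(\cV)^{[m]}$.
\end{proposition}

\begin{proof}
For a non-empty open set $V$ contained in a member of $\cU$, let $\sigma(V)$ be
the simplex spanned by all members of $\cU$ that contain $V$, and put
$E(V)=\omega^{-1}(\sigma(V))$. If $V'\subset V$, then $E(V)\subset E(V')$.
These spaces are simply connected, so base points may be ignored, and
$\Pi_i(V)=\pi_i(E(V))$ defines a presheaf on $X$ for each $i\ge2$. (Put
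$\Pi_i(V)=0$ for all other open sets $V$.) We claim that
\begin{equation}\label{vanish}
\cH^{i+1}(X;\Pi_i)=0 .
\end{equation}

Let $\cS$ be the sheaf generated by $\Pi_i$, and let $X_d$ be the closed set of
points that lie in at most $d$ members of $\cU$. Then $X_d\setminus X_{d-1}$ is
the disjoint union of the relatively open sets $X_d\cap U_\sigma$, where
$\sigma$ has $d$ vertices. Every open $V\subset U_\sigma$ that meets $X_d$ has
$\sigma(V)=\sigma$. So on $X_d\cap U_\sigma$ the sheaf $\cS$ is constant, with
stalk $\pi=\pi_i(\omega^{-1}(\sigma))$. Since $\dim_\pi X_d\le\dim_\pi X\le i$,
it follows that $H^{i+1}_c(X_d\setminus X_{d-1};\cS)=0$. Starting from
$X_0=\emptyset$ and using \eqref{pair}, we get $H^{i+1}(X_d;\cS)=0$ for all
$d$. For large $d$ this is \eqref{vanish}.

Let $\cV$ refine $\cU$. Call a map $h\colon N(\cV)^{[i]}\to E$ \emph{carried}
if $h(\tau)\subset E(V_\tau)$ for every simplex $\tau$ in its domain. As the
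spaces $E(V_\tau)$ are simply connected and increase with $\tau$, a carried map
exists for $i=2$ and any such $\cV$. We begin with a $\cV$ of mesh
$<\varepsilon$ and raise $i$ at the cost of refining $\cV$.

Suppose that $h\colon N(\cV)^{[i]}\to E$ is carried, $i\ge2$. For an oriented
$(i+1)$-simplex $\tau$, let $c(\tau)\in\pi_i(E(V_\tau))=\Pi_i(V_\tau)$ be the
class of $h|_{\partial\tau}$. This is a \v Cech cochain of $\cV$ with values in
$\Pi_i$. It is a cocycle: for an $(i+2)$-simplex $\rho$, the images in
$\pi_i(E(V_\rho))$ of its values on the faces of $\rho$ form the usual
obstruction cocycle of the map $h\colon\rho^{[i]}\to E(V_\rho)$. By
\eqref{vanish} there is a refinement $\cW$ of $\cV$, with simplicial projection
$\lambda\colon N(\cW)\to N(\cV)$, such that $\lambda^*c=\delta b$ for some
\v Cech $i$-cochain $b$ of $\cW$. Since $W_\tau\subset V_{\lambda(\tau)}$, the
map $h\lambda\colon N(\cW)^{[i]}\to E$ is carried, and its cocycle is
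$\lambda^*c$. On each $i$-simplex $\tau$, alter $h\lambda$ by the element
$-b(\tau)\in\pi_i(E(W_\tau))$, keeping it fixed on $\partial\tau$ and keeping
its values in $E(W_\tau)$. The new map is carried and has cocycle
$\lambda^*c-\delta b=0$, so it extends to a carried map on $N(\cW)^{[i+1]}$.

We arrive at a cover $\cV$ of mesh $<\varepsilon$ and a carried map $h$ on
$N(\cV)^{[m]}$. Then $\omega h(t)\in\sigma(V_t)$, that is,
$V_t\subset U_{\omega h(t)}$. Finally, shrink $\cV$ to a cover whose members
have their closures in the corresponding members of $\cV$, discarding empty
sets. Its nerve is a subcomplex of $N(\cV)$, and the restriction of $h$ has the
required property.
\end{proof}

The last fact we need is Bockstein's theorem (see \cite{Ku} or
\cite[Theorem~2.1]{Dr3}), in the following form. There is a countable family
$\cB$ of countable groups such that every group $G\ne0$ has a subfamily
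$\cB(G)\subset\cB$ with $\dim_G Y=\sup\{\dim_H Y:H\in\cB(G)\}$ for all compacta
$Y$.

\section{Proof of Theorem \ref{main}}

A \emph{problem} on a finite simplicial complex $L$ is a class
$a\in H^k(C;G)$, where $C$ is a subcomplex of an iterated barycentric
subdivision of $L$, $G\in\cB$, $k\ge2$ and $\dim_G X\le k$. There are countably
many problems on $L$.

We construct covers $\cU^i$ of $X$, complexes $L_i=N(\cU^i)^{[n]}$ and maps
$L_{i+1}\to L_i$, starting with $\cU^1=\{X\}$. As soon as $L_i$ is defined, we
arrange the problems on it in a sequence.

To pass from $i$ to $i+1$, write $i=2^{s-1}(2q-1)$ with $s,q\ge1$. Then
$s\le i$, and we take the $q$-th problem $a\in H^k(C;G)$ on $L_s$. Let
$D\subset L_i$ be the preimage of $C$ under the composite map $L_i\to L_s$.
Let $f\colon D\to K=K(G,k)$ be the composition of $D\to C$ with a map
representing $a$, and extend $f$ over a neighborhood of $D$. Subdivide $L_i$ so
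finely that the union $P$ of the simplexes meeting $D$ lies in this
neighborhood, and let $M$ be the union of the simplexes that miss $D$. Put
\[
E=\{(t,f(t)):t\in P\}\cup(M\times K),
\]
and let $\omega\colon E\to L_i\subset N(\cU^i)$ be the projection.

The complex $K$ is admissible by (i), because $k\ge2$ and $\dim_G X\le k$. For
a simplex $\sigma$ of $N(\cU^i)$, the space $\sigma\cap L_i=\sigma^{[n]}$ is
$(n-1)$-connected. It is admissible by (ii), because $n\ge2$ and
$\cH^j(X,A)=0$ for $j>n$. Proposition~\ref{graph}, applied to
$\sigma^{[n]}=(P\cap\sigma)\cup(M\cap\sigma)$, shows that
$\omega^{-1}(\sigma)$ is admissible. Hence Proposition~\ref{lift} provides a
cover $\cU^{i+1}$ of mesh $<1/i$ and a map
\[
(g_i,f_i)\colon N(\cU^{i+1})^{[n+1]}\to E\subset L_i\times K
\]
such that, for every $t$ in its domain,
\begin{equation}\label{nested}
\overline{U^{i+1}_t}\subset U^i_{g_i(t)} .
\end{equation}
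Since $M\cap D=\emptyset$, we also have
\begin{equation}\label{solved}
f_i(t)=f(g_i(t))\quad\text{whenever } g_i(t)\in D .
\end{equation}
The map $L_{i+1}\to L_i$ is the restriction of $g_i$. This completes the
construction.

Let $Z=\varprojlim L_i$, with projections $r_i\colon Z\to L_i$. It is a
compactum, and $\dim Z\le n$ because $\dim L_i\le n$ for all $i$.

For $z=(t_i)\in Z$, the non-empty sets $U^i_{t_i}$ have diameters tending to
$0$, and by \eqref{nested} each contains the closure of the next. So they have
exactly one common point, which we call $r(z)$. If $t_i$ lies in the open star
of a vertex $U\in\cU^i$, then $r(z)\in U$. Since the open stars cover $L_i$ and
the meshes tend to $0$, the map $r\colon Z\to X$ is continuous.

Next we show that $r$ is cell-like. Fix $x\in X$, and let $\sigma_i$ be the
simplex spanned by the members of $\cU^i$ that contain $x$. Thus $t\in\sigma_i$
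if and only if $x\in U^i_t$. By \eqref{nested} and the definition of $r$,
\[
g_i\bigl(\sigma_{i+1}^{[n+1]}\bigr)\subset\sigma_i^{[n]}
\qquad\text{and}\qquad
r^{-1}(x)=\varprojlim\sigma_i^{[n]} .
\]
In particular $r^{-1}(x)\neq\emptyset$. The $n$-skeleton of a simplex is
contractible in its $(n+1)$-skeleton, so every bonding map
$\sigma_{i+1}^{[n]}\to\sigma_i^{[n]}$ is null-homotopic. Hence so is every
projection $r^{-1}(x)\to\sigma_i^{[n]}$. A map from $r^{-1}(x)$ to a CW-complex
factors up to homotopy through one of these projections, and is therefore
null-homotopic.

It remains to estimate the cohomological dimensions of $Z$. Let $k\ge2$ and
$\dim_G X\le k$. By Bockstein's theorem we may assume that $G\in\cB$. Let
$A\subset Z$ be closed and let $b\in\cH^k(A;G)$. We have
$A=\varprojlim r_s(A)$, and each $r_s(A)$ is a decreasing intersection of
subcomplexes of iterated barycentric subdivisions of $L_s$. By continuity,
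$b=(r_s|_A)^*a$ for some $s$ and some problem $a\in H^k(C;G)$ on $L_s$ with
$r_s(A)\subset C$. This problem was taken at some step $i$. In the notation of
that step, $r_i(A)\subset D$ and $b$ is represented by $f\circ r_i|_A$. By
\eqref{solved}, this map extends to $f_i\circ r_{i+1}\colon Z\to K(G,k)$. Thus
$\cH^k(Z;G)\to\cH^k(A;G)$ is onto, and $\dim_G Z\le k$. \qed

\end{document}
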